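# Solving Maker-Breaker Games on linear hypergraphs of rank 4 and maximum degree 2 is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Maker-Breaker game on a hypergraph, two players alternately claim vertices. Maker tries to collect a whole hyperedge, and Breaker tries to stop her.

Koepke proved in 2025 that finding the winner is PSPACE-complete on 5-uniform hypergraphs. Galliot then lowered this to 4-uniform hypergraphs of bounded maximum degree. For rank 3, the problem is solvable in polynomial time.

We show that the problem is PSPACE-complete on linear hypergraphs of rank 4 in which every vertex lies in at most two hyperedges. This determines its complexity for every pair of bounds on the rank and the degree. We deduce PSPACE-completeness for 4-uniform hypergraphs of maximum degree 3, which is also optimal. More generally, for every $k\ge4$ and every $\Delta$, either Breaker wins on all $k$-uniform hypergraphs of maximum degree at most $\Delta$, or the problem is PSPACE-complete on them. The reduction starts from a game in which one player asks questions in an order of her choice.

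## 1 Introduction

Let $H=(X,\mathcal F)$ be a finite hypergraph. Following [3], we call its vertices **squares** and its hyperedges **winning combinations**, or just combinations. Maker and Breaker alternately claim unclaimed squares, and Maker starts. If she can force ownership of a whole combination, $H$ is **Maker's win**. Otherwise it is **Breaker's win**.

The **rank** of $H$ is the largest size of a combination, and $H$ is **$k$-uniform** if all combinations have size $k$. The **degree** of a square is the number of combinations containing it. We call $H$ **linear** if any two combinations share at most one square.

Finding the winner was shown to be PSPACE-complete for rank 11 by Schaefer [1], for 6-uniform hypergraphs by Rahman and Watson [2], and for 5-uniform hypergraphs by Koepke [3]. The closest earlier result is Galliot's [4], for 4-uniform hypergraphs of bounded maximum degree. Oijid [6] proved it for maximum degree 5 and rank 12. On the other side, rank 3 is solvable in polynomial time [5]. We know of no earlier hardness result for maximum degree 2 at any rank, or for linear hypergraphs of rank 4. Theorem 10 gives both at once. We keep the division into regular and irregular play used in [3] and [4], but our source problem and gadgets are different.

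**Notation.**

> For $S\subseteq X$, we obtain $H/S$ by deleting the squares of $S$ from $X$ and from every combination. This is the game in which Maker has been handed $S$. We write $H/x$ for $H/\{x\}$.

A combination is **broken** once Breaker owns one of its squares. After Maker claims $x$ and Breaker replies, the **remaining game** consists of the unbroken combinations with $x$ deleted. If $x$ and $y$ are the last two unclaimed squares of an unbroken combination, then Maker's move $x$ **forces** the reply $y$.

**Example.**

> Three combinations $\{a,a'\}$, $\{a,b,p\}$, $\{b,b'\}$ on five squares form a **trap**. A trap is Maker's win. She claims $a$, forcing $a'$, and then claims $b$, after which she threatens both $p$ and $b'$.

We need three elementary tools. We say that $H$ **splits into** $H_1,\dots,H_r$ if the $H_i$ have pairwise disjoint sets of squares and every combination of $H$ contains a combination of some $H_i$.

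**Lemma 1.**

> If $H$ splits into hypergraphs that are Breaker's wins, then $H$ is Breaker's win.

**Proof.** Breaker answers each move in $H_i$ according to his winning strategy for $H_i$. If the prescribed square is already his or is not a square of $H$, he imagines claiming it and moves arbitrarily. He also moves arbitrarily when no answer is prescribed. Maker never completes a combination of any $H_i$, so she never completes one of $H$. □

In particular, Breaker wins if $H$ has a **complete pairing**, that is, a family of disjoint pairs of squares such that every combination contains one of the pairs.

**Lemma 2.**

> Suppose that $x$ lies in exactly one combination, and let $y$ be another square of that combination. If $x$ is a winning first move for Maker, then so is $y$.

**Proof.** Rename the square $y$ of $H/x$ as $x$. Every combination of the result contains a combination of $H/y$. So a winning strategy for Maker as the second player carries over from $H/x$ to $H/y$. □

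A **path** consists of combinations $\{w_{i-1},p_i,w_i\}$ for $1\le i\le n$, on $2n+1$ distinct squares. Adding the combination $\{w_0,w_n\}$ to a path with $n\geq 2$ gives a **loop**.

**Lemma 3.**

> (a) If $x$ is a square of a path $P$, then $P/x$ has a complete pairing.
>
> (b) Every loop is Breaker's win.

**Proof.** (a) If $x=w_j$, take the pairs $\{w_{i-1},p_i\}$ for $i\le j$ and $\{p_i,w_i\}$ for $i>j$. If $x=p_j$, take the same pairs but replace $\{w_{j-1},p_j\}$ by $\{w_{j-1},w_j\}$.

(b) Breaker answers Maker's first move by claiming $w_0$ or $w_n$, and then uses (a). □

## 2 The Questionnaire Game

A **questionnaire** consists of a finite set of questions and, for each question $q$ and bit $\varepsilon\in\{0,1\}$, a nonempty finite set $Y(q,\varepsilon)$ of answers. A triple $(q,\varepsilon,y)$ with $y\in Y(q,\varepsilon)$ is an **outcome** of $q$. The questionnaire also lists **conflicts**, which are pairs of outcomes of two different questions.

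In each round, Alice picks a question $q$ that she has not asked yet, together with a bit $\varepsilon$. Bob then picks an answer in $Y(q,\varepsilon)$. When all questions have been asked, Alice wins if two of the resulting outcomes are in conflict. Otherwise Bob wins.

Alice may ask the questions in any order. This resembles the game Paired SAT of [7], from which we take the idea of restoring an order by parity checks. Here, however, the player who chooses the order must win through a single pair of outcomes.

**Lemma 4.**

> Deciding whether Alice wins a questionnaire is PSPACE-hard.

**Proof.** Deciding the truth of a formula
$$\Phi=\forall a_1\exists b_1\cdots\forall a_n\exists b_n\ (C_1\wedge\dots\wedge C_m),$$
where each clause has one to three literals, is PSPACE-complete [8]. For each $j\le m$, add a dummy Boolean variable $a_{n+j}$ and a variable $b_{n+j}$ whose values are the satisfying assignments of the variables in $C_j$. A value of $b_{n+j}$ **clashes** with a value of a variable in $C_j$ if the two disagree on that variable.

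Let $N=n+m$. In the **ordered game**, Alice and Bob alternately set $a_1,b_1,\dots,a_N,b_N$, and Bob wins if there is no clash. He has a winning strategy exactly when $\Phi$ is true.

Our questionnaire has two questions $A_t$ and $B_t$ for each $1\le t\le N$.

- In $A_t$, Alice's bit is the value of $a_t$. Bob answers with a bit, the **password** of $A_t$.
- In $B_t$, Alice's bit $g$ is a **guess**. Bob may give an **honest** answer, consisting of a value of $b_t$ and a bit, the password of $B_t$. He may instead give an **objection**, which is a pair of bits $(\rho,\tau)$ with $\rho\oplus\tau\ne g$. For $t=1$ we require $\tau=0$.

There are three kinds of conflict:

1. two outcomes that contain clashing values;
2. an objection $(\rho,\tau)$ at $B_t$ and an outcome of $A_t$ whose password is not $\rho$;
3. an objection $(\rho,\tau)$ at $B_t$ and an honest outcome of $B_{t-1}$ whose password is not $\tau$.

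Suppose that $\Phi$ is false. Alice asks $A_1,B_1,A_2,B_2,\dots$ in this order and follows her winning strategy for the ordered game. At $B_t$ she guesses the sum modulo 2 of the passwords of $A_t$ and $B_{t-1}$, counting the latter as 0 if $t=1$. Bob's first objection creates a conflict of kind 2 or 3. If he never objects, there is a conflict of kind 1.

Suppose that $\Phi$ is true. Bob keeps bits $\pi_1,\dots,\pi_N$ and $\sigma_0,\dots,\sigma_N$, which never change once defined. Initially only $\sigma_0=0$ is defined. Whenever he must name the password of $A_t$ or $B_t$, he names $\pi_t$ or $\sigma_t$ respectively, defining it arbitrarily if necessary.

Let $B_t$ be asked with guess $g$. If at least one of $\pi_t$ and $\sigma_{t-1}$ is undefined, Bob first completes them so that $\pi_t\oplus\sigma_{t-1}\ne g$. Whenever this inequality holds, he objects with $(\pi_t,\sigma_{t-1})$.

If it fails, both bits were defined before $B_t$ was asked. Hence $A_t$ has been asked and, if $t>1$, $B_{t-1}$ has been answered honestly. By induction, $A_1,\dots,A_t$ have all been asked and $B_1,\dots,B_{t-1}$ have all been answered honestly. Bob then answers honestly, with the value of $b_t$ given by his winning strategy for the ordered game.

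All his passwords and objections agree with his stored bits, so no conflict of kind 2 or 3 occurs. A conflict of kind 1 would involve an honest answer to some $B_{n+j}$. But then the two clashing values would both belong to a play that follows his winning strategy, which is impossible. □

## 3 Constructing the associated Maker-Breaker game

Fix a questionnaire with at least one conflict. For each question $q$ and bit $\varepsilon$, take a rooted tree with root $r(q,\varepsilon)$ in which every inner node $v$ has two children $v0$ and $v1$. Label its leaves so that each outcome $(q,\varepsilon,y)$ appears exactly once below **each** of the two children of the root. A node counts as lying below itself.

Every node $v$ gets a square $c_v$. A **link** is a pair of leaves $\{\lambda,\mu\}$ whose labels are in conflict. Every link gets two squares, called **ports**. One belongs to $\lambda$ and the other to $\mu$.

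The first part of the construction uses the gadgets in Table 1. Apart from the squares $c_v$ and the ports, each gadget has its own new squares.

| Gadget | One for each | Winning combinations |
|---|---|---|
| choice | question $q$ | $\{c_{r(q,0)},c_{r(q,1)}\}$ |
| triangle $T(v)$ | inner node $v$ | $S=\{c_v,p,u_0,u_1\}$, $E_0=\{u_0,z,c_{v0}\}$, $E_1=\{u_1,z,c_{v1}\}$ |
| path | leaf $\lambda$, with ports $\ell_1,\dots,\ell_n$ | $\{d_{i-1},\ell_i,d_i\}$ for $1\le i\le n$, where $d_0=c_\lambda$ |

Table 1: The gadgets in which questions are asked and answered.

**Notation.**

> We write $H(v)$ for the union of the triangles and paths of all nodes below $v$. We write $K(q)$ for the union of $H(r(q,0))$, $H(r(q,1))$ and the choice gadget of $q$.

The second part detects conflicts. It is built from the **blocks** in Table 2.

| Block | Input | Outputs | Winning combinations |
|---|---|---|---|
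| sensor of a link with ports $\ell,\ell'$ | $c$ | none | $\{c,p,\ell,\ell'\}$ |
| wire | $c$ | $c'$ | $\{c,p,c'\}$ |
| fork | $c$ | $c',c''$ | $\{c,\alpha,\beta\}$, $\{\alpha',\beta'\}$, $\{\alpha,\alpha',p,c'\}$, $\{\beta,\beta',p',c''\}$ |

Table 2: The blocks of an alarm.

A **circuit at $c$** is defined recursively. It is either **empty**, consisting of the square $c$ alone, or it is a block with input $c$ together with a circuit at each of its outputs. An **alarm** is one of the following:

- a combination $\{\kappa,\kappa'\}$, called the **key**, together with a circuit at $\kappa$ and a circuit at $\kappa'$;
- a **bare sensor** $\{p,\ell,\ell'\}$, that is, a sensor with its input deleted.

Blocks share no squares beyond those identified by these definitions, and the sensors of an alarm belong to distinct links. The squares named $p$ or $p'$ in Tables 1 and 2 are called **spare**. Each lies in exactly one combination.

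The **associated hypergraph** is the union of all $K(q)$ and one alarm. In this alarm, the circuit at $\kappa'$ is empty, and the circuit at $\kappa$ is a binary tree of forks ending in one sensor for each link. Wires and bare sensors will only arise during play.

The associated hypergraph can be built in polynomial time and has rank 4. A square belonging to two gadgets (counting the blocks and the key as gadgets) lies in one combination of each, and every other square lies in at most two combinations. Each gadget is linear, and two gadgets share at most one square. So the associated hypergraph is **linear and has maximum degree 2**.

The alarm has two jobs. It lets Maker win once she can obtain both ports of a link. It also punishes any move of hers that carries no threat, since Breaker can disable all sensors at once by breaking the key.

## 4 Regular Play

In regular play, Maker asks $q$ with bit $\varepsilon$ by claiming $c_{r(q,\varepsilon)}$. Breaker's replies then lead her to a leaf, whose label contains his answer.

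**Lemma 5.**

> Suppose that it is Maker's turn, that she owns $c_v$, and that all other squares of $H(v)$ are unclaimed. Then she can either win, or reach a position in which it is her turn, she owns $c_\lambda$ for a leaf $\lambda$ below $v$, and the rest of the path of $\lambda$ is unclaimed. In the second case, both players have moved only in triangles of $H(v)$.

**Proof.** There is nothing to prove if $v$ is a leaf. Otherwise Maker claims $z$ in $T(v)$. This leaves the trap $\{u_0,c_{v0}\}$, $\{u_0,u_1,p\}$, $\{u_1,c_{v1}\}$, so Breaker must claim one of its five squares. Afterwards some $E_i$ is still unbroken. Maker claims $c_{vi}$, forcing $u_i$. All other squares of $H(vi)$ are unclaimed, and we continue by induction. □

**Theorem 6.**

> If Alice wins the questionnaire, then the associated hypergraph is Maker's win.

**Proof.** Maker follows Alice's winning strategy. To ask $q$ with bit $\varepsilon$, she claims $c_{r(q,\varepsilon)}$, forcing $c_{r(q,1-\varepsilon)}$. She then applies Lemma 5 and takes the label of the leaf she reaches as the outcome of $q$.

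Unless she wins earlier, she reaches two leaves $\lambda$ and $\mu$ that form a link. At this point the alarm is untouched. Let $\ell_j$ be the port of $\lambda$ in this link. In the path of $\lambda$, she claims $d_1,\dots,d_{j-1}$, forcing $\ell_1,\dots,\ell_{j-1}$, and then $\ell_j$, forcing $d_j$. She obtains the port of $\mu$ in the same way. None of Breaker's replies lies in the sensor of $\{\lambda,\mu\}$ or in a fork.

She now claims $\kappa$, forcing $\kappa'$, and descends through the forks towards that sensor. To pass from the input $c$ of a fork to its output $c'$, she claims $\alpha$, $\alpha'$ and $c'$, forcing $\beta$, $\beta'$ and $p$ in turn. The passage to $c''$ is symmetric. When she claims the input of the sensor, she threatens both the square that this move forces and the spare square of the sensor. Breaker cannot take both. □

## 5 Irregular Play

We now assume that Bob wins and give Breaker a strategy against arbitrary play. First we show that the gadgets can absorb extra squares of Maker.

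**Lemma 7.**

> Let $v$ be a node.
>
> (a) If $v$ is inner and $x$ is a square of $T(v)$, then $T(v)/x$ has a complete pairing.
>
> (b) If $x$ is a square of $H(v)$, then $H(v)/x$ is Breaker's win.
>
> (c) If $v$ is inner and $x$ is a square of $H(v0)$ or $H(v1)$, then $H(v)/\{c_v,x\}$ is Breaker's win.

**Proof.** (a) If $x\in\{c_v,p\}$, pair $u_0$ with the other of these two squares and add the pairs $\{z,c_{v0}\}$ and $\{u_1,c_{v1}\}$. Otherwise, pair $c_v$ with $p$ and apply Lemma 3(a) to the path formed by $E_0$ and $E_1$.

(b) For a leaf, this is Lemma 3(a). Let $v$ be inner. For each child $w$, put $x_w=x$ if $x$ lies in $H(w)$, and $x_w=c_w$ otherwise. Put $x^*=c_w$ if $x$ lies in $H(w)$ for a child $w$, and $x^*=x$ otherwise. Then $H(v)/x$ splits into
$$T(v)/x^*,\qquad H(v0)/x_{v0},\qquad H(v1)/x_{v1}.$$
These are Breaker's wins by (a) and induction.

(c) By symmetry, let $x$ lie in $H(v0)$. Then $H(v)/\{c_v,x\}$ splits into $H(v0)/x$, $H(v1)/c_{v1}$ and $T(v)/\{c_v,c_{v0}\}$. The first two are covered by (b). The third is the loop $\{u_0,p,u_1\}$, $\{u_1,c_{v1},z\}$, $\{u_0,z\}$. □

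For a block $B$, let $B^\circ$ be obtained by handing its outputs and ports to Maker.

**Lemma 8.**

> For the blocks $B$ of an alarm, the hypergraphs $B^\circ$ are pairwise disjoint Breaker's wins.

**Proof.** A square shared by two blocks is an output of one of them, which gives disjointness. For a sensor or a wire, $B^\circ$ is the single combination $\{c,p\}$. For a fork, it is the loop $\{\alpha',p,\alpha\}$, $\{\alpha,c,\beta\}$, $\{\beta,p',\beta'\}$, $\{\alpha',\beta'\}$. □

Next we describe the positions that Breaker will maintain. Let $O$ be the set of outcomes after some rounds of the questionnaire, such that Bob still has a winning strategy. A node is **consistent** if some leaf below it has its label in $O$. A **piece** is a hypergraph of one of three kinds:

- $K(q)$, for a question $q$ that has not been asked;
- $H(v)$, for any node $v$ (a **dormant** piece);
- $H(v)/c_v$, for a consistent inner node $v$ (an **active** piece).

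Every piece is Breaker's win by Lemmas 1 and 7(b). Indeed, $H(v)$ splits into $H(v)/c_v$, and $K(q)$ splits into its choice gadget and the two hypergraphs $H(r(q,\varepsilon))/c_{r(q,\varepsilon)}$.

Take a family of pairwise disjoint pieces and an alarm $\mathcal A$ that shares only ports with them. Call a port of $\mathcal A$ **lit** if it lies in none of these pieces, and let $L$ be the set of lit ports. The union of the pieces and $\mathcal A/L$ is a **standard hypergraph** if every lit port belongs to a consistent leaf. Since $O$ contains no conflict, no sensor then has two lit ports.

If Bob wins the questionnaire, the associated hypergraph is standard, with $O=L=\emptyset$.

**Theorem 9.**

> Every standard hypergraph is Breaker's win.

**Proof.** We use induction on the number of squares. Every spare square shares its combination with a square that is not spare. For a bare sensor, this is a port that is not lit. By Lemma 2, it therefore suffices to give a winning reply to each first move $x$ that is not spare.

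In each case, the remaining game will split into at most one standard hypergraph and some known Breaker's wins, which we **set aside**. The new standard hypergraph uses only old squares other than $x$. Lemma 1 and induction then finish the case. Pieces and blocks that we do not mention stay as they are.

To **activate** a consistent node $w$ means the following. If $w$ is inner, $H(w)/c_w$ becomes an active piece. If $w$ is a leaf, we set aside $H(w)/c_w$, which is Breaker's win by Lemma 7(b), and the ports of $w$ become lit.

$$\text{Case 1: } K(q)\text{ is a piece, } v=r(q,\varepsilon),\text{ and } x\in\{c_v,z,u_0,u_1\}\text{ in }T(v).$$

Let $v'=r(q,1-\varepsilon)$. Breaker claims $c_{v'}$, which breaks the choice gadget. We regard $q$ as asked with bit $\varepsilon$, and add to $O$ the outcome given by Bob's winning strategy. By our labelling of the leaves, both children of $v$ are now consistent. We set aside $T(v)/x$ using Lemma 7(a), activate both children of $v$, and keep $H(v')$ as a dormant piece.

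$$\text{Case 2: } H(v)/c_v\text{ is an active piece, and } x\in\{z,u_0,u_1\}\text{ in }T(v).$$

If $x=z$, let $vi$ be a consistent child of $v$. Breaker claims $u_{1-i}$, which breaks $S$ and $E_{1-i}$. We set aside the pair $\{u_i,c_{vi}\}$ left of $E_i$, activate $vi$, and keep $H(w)$ as a dormant piece for the other child $w$.

If $x=u_i$, Breaker claims $z$, which breaks $E_0$ and $E_1$. We set aside the pair $\{p,u_{1-i}\}$ left of $S$, and keep $H(v0)$ and $H(v1)$ as dormant pieces.

$$\text{Case 3: } x\text{ is any other square of a piece } P.$$

We claim that $P/x$ is Breaker's win. If $P$ is dormant, this is Lemma 7(b). If $P$ is active, it is Lemma 7(c). If $P=K(q)$, let $v$ and $v'$ be its two roots, with $x$ in $H(v)$. Then $x$ lies in $H(v0)$ or $H(v1)$. So $P/x$ splits into the choice gadget, $H(v)/\{c_v,x\}$ and $H(v')/c_{v'}$, and Lemma 7 applies again.

Breaker now claims a square of the key, or the spare square if the alarm is a bare sensor. The remaining game splits into $P/x$, the other pieces, and the hypergraphs $B^\circ$ for the blocks of the circuits. All of these are Breaker's wins.

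In the last two cases, $x$ lies in no piece. Being neither spare nor a port, it shows that the alarm has a key. By symmetry, we assume that $x$ lies in the circuit at $\kappa$.

$$\text{Case 4: } x\text{ is }\kappa,\text{ an output of a block, or the square }\alpha\text{ or }\beta\text{ of a fork.}$$

If $x$ is $\alpha$ or $\beta$, let $c$ be the input of that fork. Otherwise let $c=x$. Let $G$ be the circuit at $c$. Breaker claims $\kappa'$, which breaks the key, and we set aside $B^\circ$ for every block $B$ outside $G$. These hypergraphs share no square with $G$ or with the pieces. What remains of $G$ gives the new alarm.

- If $G$ is empty, only the pieces are left, and they are Breaker's wins.
- If $G$ is a sensor, it has become a bare sensor.
- If $G$ begins with a wire, then $\{p,c'\}$ is the new key. The circuit at $p$ is empty, and the circuit at $c'$ is unchanged.
- If $G$ begins with a fork, we set aside the pair $\{c,\alpha,\beta\}\setminus\{x\}$. The new key is $\{\alpha',\beta'\}$. The fork's other two combinations contain the wires $\{\alpha',p,c'\}$ and $\{\beta',p',c''\}$, which lead to the old circuits at $c'$ and $c''$.

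$$\text{Case 5: } x\text{ is the square }\alpha'\text{ or }\beta'\text{ of a fork.}$$

By symmetry, let $x=\alpha'$. Breaker claims $\beta'$, which breaks $\{\alpha',\beta'\}$ and $\{\beta,\beta',p',c''\}$. We set aside $B^\circ$ for every block $B$ of the circuit at $c''$. What remains of the fork is $\{c,\beta,\alpha\}$ and $\{\alpha,p,c'\}$. These are two consecutive wires from $c$ to $c'$, with spare squares $\beta$ and $p$. So we again have an alarm. □

## 6 PSPACE-completeness

Our main result follows by combining the last two sections.

**Theorem 10.**

> Deciding the winner of a Maker-Breaker game is PSPACE-complete on linear hypergraphs of rank 4 and maximum degree 2.

**Proof.** The problem lies in PSPACE [1]. By Theorems 6 and 9, Alice wins a questionnaire if and only if its associated hypergraph is Maker's win. Hardness now follows from Lemma 4 and Section 3. □

**Corollary 11.**

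> On hypergraphs of rank at most $k$ and maximum degree at most $\Delta$, the problem is PSPACE-complete if $k\ge4$ and $\Delta\ge2$. It is solvable in polynomial time in all other cases. The same holds for linear hypergraphs.

**Proof.** Rank at most 3 is solvable in polynomial time by [5]. If $\Delta\le1$, Maker wins exactly when some combination has at most one square. The rest is Theorem 10. □

The theorem can also be stated for ordinary graphs.

**Corollary 12.**

> Let two players alternately claim edges of a simple graph of maximum degree 4. It is PSPACE-complete to decide whether the first player can claim all edges at some vertex.

**Proof.** This game on the complete graph $K_4$ is Breaker's win. If Maker claims the edge $12$, he claims $13$ and then uses the pairs $\{23,24\}$ and $\{14,34\}$.

For each square $x$ of degree 1 in an associated hypergraph, add a new copy of the game on $K_4$, and insert $x$ into one of its four combinations. The winner is unchanged, since all old combinations are still present and Lemma 1 applies. The result is linear, has rank 4, and all its squares have degree exactly 2. Its combinations are therefore the stars of a simple graph of maximum degree 4. □

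We turn to uniform hypergraphs. Let $D(k)$ be the least maximum degree of a $k$-uniform Maker's win, and let $D_{\rm lin}(k)$ be the same for linear hypergraphs. Hales and Jewett [9] proved that Maker wins on the lines of the board $\{1,\dots,k\}^n$ for large $n$, so both numbers are finite. They also proved that a $k$-uniform hypergraph of maximum degree at most $k/2$ has a complete pairing, so both numbers exceed $k/2$.

The next theorem, and the idea of its proof, are modelled on a result of Kratochvíl, Savický and Tuza for satisfiability [11].

**Theorem 13.**

> Let $k\ge4$. If $\Delta<D(k)$, every $k$-uniform hypergraph of maximum degree at most $\Delta$ is Breaker's win. If $\Delta\ge D(k)$, deciding the winner on these hypergraphs is PSPACE-complete. The same holds for linear hypergraphs with $D_{\rm lin}(k)$ in place of $D(k)$.

**Proof.** The first claim is the definition of $D(k)$. For the second, choose a Maker's win in the class that minimizes $\sum_x\max(\deg x-1,0)$. It has a square $x$ of degree at least 2, since otherwise it would have a complete pairing.

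Replace $x$ by a new square $z$ in one combination $F$, and call the result $\Gamma$. Then $\Gamma$ is still in the class, and it is Breaker's win by minimality. However, $\Gamma/z$ is Maker's win, since it differs from the chosen hypergraph only by having $F\setminus\{x\}$ in place of $F$. The square $z$ has degree 1 in $\Gamma$.

Let $H$ be linear, of rank 4 and maximum degree 2. Enlarge every combination of $H$ to size $k$ with new squares, and make each new square the square $z$ of its own copy of $\Gamma$. As $\Delta\ge2$, the resulting hypergraph $H'$ is in the class. Its size is linear in that of $H$, because $\Gamma$ is fixed.

The hypergraph $H'$ splits into $H$ and the copies of $\Gamma$. So if $H$ is Breaker's win, then so is $H'$. If $H$ is Maker's win, Maker first claims the squares $z$ one after another. Each time, Breaker must reply in the same copy of $\Gamma$, or else she wins there. She then wins on the untouched $H$. Theorem 10 completes the proof. □

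Knox [10] constructed a 4-uniform Maker's win of maximum degree 3, so $D(4)=3$. His example is not linear. The next construction adapts his ideas to the linear case, at the price of one more unit of degree.

**Lemma 14.**

> $D_{\rm lin}(4)\le4$.

**Proof.** The index $i$ ranges over $1,2,3$ and is read modulo 3. A **ring** consists of the combinations $\{r_i,s_i\}$ and $\{r_{i+1},s_{i+2},g_i\}$. It contains three traps, and no square lies in all of them. So Maker wins on a ring even if Breaker moves first.

Let $U(h_1,h_2)$ consist of the combinations
$$\{h_1,h_2,h_3,p\},\qquad \{h_i,t,r_i,s_i\},\qquad \{h_i,r_{i+1},s_{i+2},g_i\},$$
where all squares other than $h_1$ and $h_2$ are new. It is linear and has maximum degree 3. If Maker owns $h_1$ and $h_2$ and is to move, she wins: she claims $h_3$, forcing $p$, and then $t$, which leaves a ring.

Let $V(m_1,m_2,m_3)$ consist of the combinations $\{m_i,t',y_i,y_i'\}$ and the three hypergraphs $U(y_i,y'_{i+1})$, again on otherwise new squares. It is linear, has maximum degree 4, and each $m_i$ has degree 1. If Maker owns all three $m_i$ and is to move, she claims $t'$. For some $i$, Breaker's reply avoids $y_i'$, $y_{i+1}$ and all of $U(y_i,y'_{i+1})$. She then claims $y_i$ and $y'_{i+1}$, forcing $y_i'$ and $y_{i+1}$, and wins in that copy of $U$.

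Next take a ring, add a square $f$ to one of its two-element combinations, and add a square $e$ to the other two. Let $J$ consist of two copies of this hypergraph that share only $f$. Then $J$ is 3-uniform and has maximum degree 2. Maker wins on $J$ by claiming $f$, and then $e$ in a copy where Breaker has not moved.

Finally, replace each combination $\{m_1,m_2,m_3\}$ of $J$ by two copies of $V(m_1,m_2,m_3)$. The result is linear, 4-uniform and of maximum degree 4. Maker follows her strategy for $J$. If Breaker claims a new square of a copy of $V$, she imagines that he has claimed a free square of the corresponding combination of $J$, if there is one. When she completes a combination of $J$, Breaker has therefore not moved in either of its copies of $V$. His next move touches at most one of them, and she wins in the other. □

Theorem 13, Knox's example and Lemma 14 give our last result.

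**Corollary 15.**

> Deciding the winner is PSPACE-complete on 4-uniform hypergraphs of maximum degree 3, and on linear 4-uniform hypergraphs of maximum degree 4. Every 4-uniform hypergraph of maximum degree at most 2 is Breaker's win.

## 7 Conclusion

The complexity of Maker-Breaker games is now determined for all bounds on the rank and the maximum degree, with or without linearity. For $k$-uniform hypergraphs with $k\ge4$, the problem is PSPACE-complete as soon as the degree bound allows Maker to win at all. Locating this threshold for large $k$ is the subject of Beck's Neighbourhood Conjecture [12].

For $k=4$, we leave one case undecided: is there a linear 4-uniform Maker's win of maximum degree 3? By Theorem 13, a single example would make that case PSPACE-complete. We also do not know whether Corollary 12 holds for planar graphs.
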